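\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\geod}{{\rm geod}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\pfof}[1]{\medskip\noindent{\bf Proof of #1:} }
\newcommand{\eproof}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf\Large Geodesic lengths and short curves along the\\ gradient flow of renormalized volume}
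\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Weil-Petersson gradient flow of renormalized volume records the internal geometry of the manifold it starts from. For acylindrical manifolds and Bers slices, a curve on the boundary is short in the initial 3-manifold if and only if it is short on the conformal boundary at some time, with constants independent of the flow line. This answers a question of Bridgeman, Brock and Bromberg. Moreover, flow lines do not backtrack in any non-annular subsurface. The main tool is a monotonicity formula with universal constants: a closed geodesic on an incompressible conformal boundary lengthens at a rate no greater than its length in the 3-manifold. The formula comes from an inequality for the Schwarzian derivative of a univalent map of an annulus. That inequality also shows that a compressible boundary is pinched along a disk in finite time. Finally, we show that the convex cores along the flow need not embed in the initial manifold with uniform bi-Lipschitz constants.
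\end{abstract}

\section{Introduction}

A geometric flow is most useful when its whole path, and not only its limit, reflects the geometry it started from. We prove that this is the case for the gradient flow of renormalized volume, introduced by Bridgeman, Brock and Bromberg in \cite{BBB1}.

Let $N$ be a compact, orientable, hyperbolizable 3-manifold whose boundary is non-empty and consists of surfaces of genus at least two. Convex co-compact structures $M$ on $N$ are parameterized by their conformal boundaries $Y$. The Schwarzian derivative of the map uniformizing the domain of discontinuity is a holomorphic quadratic differential $\phi$ on $Y$, and it is the differential of the renormalized volume $V_R$:

\begin{theorem}[\cite{TT,KS}]
For an infinitesimal Beltrami differential $\mu$ on $Y$ we have $dV_R(\mu)=\Re\int_Y\phi\mu$.
\end{theorem}

The downward Weil-Petersson gradient flow is therefore
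$$\dot Y=-\bar\phi/\rho,$$
where $\rho$ is the hyperbolic area form. We write $M_t$ and $Y_t$ for a flow line. Some boundary components may be held fixed; holding one side of $S\times[0,1]$ fixed gives the flow on a {\em Bers slice}.

Suppose that $N$ is acylindrical, or that we are in a Bers slice. There is then a unique structure $M_\geod$, with conformal boundary $Y_\geod$, whose convex core has totally geodesic boundary facing the moving components. In \cite{BBB2} the flow was used to bound $V_R(M)-V_R(M_\geod)$ from below by Weil-Petersson distance. Bridgeman, Bromberg and Vargas Pallete then proved that every flow line converges to $M_\geod$ \cite{BBV}.

These results say little about the route taken. The picture proposed in \cite{BBB2} is that the flow removes the convex core layer by layer, so that the surfaces $Y_t$ display the inside of $M=M_0$. To make this precise, consider simple closed curves on the moving boundary. Let $\cC(M,L)$ be the set of those with length at most $L$ in $M$, and $\cF(M,L)$ the set of those with length at most $L$ on some $Y_t$, $t\ge0$. Our main result answers the question about these sets posed in the introduction of \cite{BBB2}.

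\begin{bigtheorem}\label{short}
Let $N$ be acylindrical, or fix a Bers slice. For every $L>0$ there is an $L'>0$ such that for all $M$,
$$\cF(M,L')\subset\cC(M,L)\qquad\mbox{and}\qquad\cC(M,L')\subset\cF(M,L).$$
\end{bigtheorem}

The proof also describes the route in terms of subsurface projections $d_W$.

\begin{bigtheorem}\label{backtrack}
In the same setting there is a $K$ such that for every flow line, every non-annular subsurface $W$ of the moving boundary and all $s<t$,
$$d_W(Y_s,Y_t)+d_W(Y_t,Y_\geod)\le d_W(Y_s,Y_\geod)+K.$$
In particular, flow lines project to uniform unparameterized quasi-geodesics in all of these curve complexes.
\end{bigtheorem}

For Teichm\"uller geodesics, results of this kind are due to Rafi \cite{Rafi1,Rafi2}. As noted in \cite{BBB2}, the stability of Weil-Petersson quasi-geodesics \cite{BM} gives some control of flow lines in genus two, but stability fails in higher genus. Even the short curves of a Weil-Petersson geodesic need not match those of the associated 3-manifold \cite{MiMo}. So Theorems \ref{short} and \ref{backtrack} require a special property of this flow, which is the following. Write $\ell_t(\gamma)$ and $\lambda_t(\gamma)$ for the geodesic lengths of $\gamma$ on $Y_t$ and in $M_t$.

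\begin{bigtheorem}\label{monotone}
There are universal constants $c,C>0$ such that for every $N$ and every closed geodesic $\gamma$ on an incompressible moving component of $Y_t$,
$$\frac{d}{dt}\ell_t(\gamma)\le\lambda_t(\gamma)\qquad\mbox{and}\qquad
\frac{d}{dt}\ell_t(\gamma)\le C\lambda_t(\gamma)-c\int_\gamma\|\phi\|^4\,ds.$$
\end{bigtheorem}

The curve need not be simple, and no bound on its length or on the genus is assumed. A curve that is very short inside the manifold is thus pulled tight on the boundary, however long it is there. This plays the role that the area of a minimal disk plays in Hamilton's work on Ricci flow \cite{Ham}.

It is conjectured in \cite{BBB2} that, for general $N$, a surgered version of the flow either converges to a structure with totally geodesic boundary or shortens the boundary of an essential annulus or disk. We prove the compressible case, with no surgery and with a bound on the time.

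\begin{bigtheorem}\label{disk}
Let $\partial N$ be compressible, with all components moving. Let $\sigma(t)$ be the least length of a closed geodesic on $Y_t$ that is null-homotopic in $N$. Then $\sigma$ decreases at rate at least $6-\pi$. The flow exists on a maximal interval $[0,T)$ with $T\le\sigma(0)/(6-\pi)$, and $\sigma(t)\to0$ as $t\to T$.
\end{bigtheorem}

A stronger question in \cite{BBB2} asks whether later convex cores embed in earlier ones by bi-Lipschitz maps. With uniform constants they do not.

\begin{bigtheorem}\label{noembed}
Let $N$ be acylindrical, or fix a Bers slice. For every $K$ there are a flow line and a time $t>0$ such that the convex core of $M_t$ has no $K$-bi-Lipschitz embedding in $M_0$ in the homotopy class given by the markings.
\end{bigtheorem}

\subsection{Monotonicity of lengths}

That volume decreases is not enough for Theorem \ref{short}. The flow might consume a product region over one subsurface while building a new one over a disjoint subsurface. It might also consume a long product region without ever pinching its boundary. Theorem \ref{monotone} is what excludes this.

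By Gardiner's formula, $\dot\ell(\gamma)$ is minus the real part of the integral of $\phi$ along $\gamma$. We show in Section \ref{annulus} that along the core geodesic of any doubly connected planar domain this real part is at least $6$. When the geodesic is a round circle, the integral is the trace of a Dirichlet-to-Neumann operator. Univalence confines the operator between two explicit Fourier multipliers, harmonic conjugation relates it to its own inverse, and a matrix inequality then bounds the trace. The general case follows by uniformizing the two sides of the geodesic.

Several of these ideas have precedents. Traces of this kind are the values of the Steklov zeta function studied by Jollivet and Sharafutdinov \cite{JS}, and harmonic conjugation is used by Hersch, Payne and Schiffer \cite{HPS}. The matrix inequality is of Kantorovich type. The last step is a boundary form of the inequalities of Lavrentiev and Nehari for disjoint domains \cite{Neh}. The statement itself was suggested by the comparison of Casimir forces with those between perfect mirrors.

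Theorems \ref{short} and \ref{backtrack} are proved together, by induction on the complexity of the complement of a multicurve that stays bounded on $Y_t$. Inside that complement we measure time in {\em steps}, during each of which one more curve stays bounded. The main point is that a bounded number of steps makes definite progress in the curve complex. In a limit of counterexamples, the way forward is either blocked by large subsurfaces or leads to an ending lamination. In the first case Theorem \ref{monotone} pinches their boundaries in turn. In the second it forces the flow toward the lamination.

\subsection{Constants}

The constants in Theorems \ref{short} and \ref{backtrack} depend only on $L$, the topology of the moving boundary, and the Teichm\"uller diameter $\Delta$ of the image of the skinning map. For a Bers slice $\Delta=0$. For acylindrical $N$ it is finite by Thurston's bounded image theorem (see \cite{Kent}). These constants come from compactness arguments and are not effective.

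\subsection{Questions}

The obstruction in Theorem \ref{noembed} lies deep in a Margulis tube. We do not settle the following.

\begin{question}
For $s<t$, does the thick part of the convex core of $M_t$ embed in $M_s$ with uniform bi-Lipschitz constants?
\end{question}

\section{Background and notation}

\subsubsection*{Variation of lengths}

Let $\Sigma=\{x+iy:|y|<\pi/2\}$, with hyperbolic metric $|dz|/\cos y$, and let $\Sigma_p=\Sigma/p\mathbb Z$. We write $\cS f$ for the Schwarzian derivative.

Let $\gamma$ be a closed geodesic of length $\ell$ on $Y$. Choose a covering map $f$ from $\Sigma$ to a component of the domain of discontinuity such that the real axis covers $\gamma$. In this coordinate $\phi=\cS f+\frac12$, the pointwise norm is $\|\phi\|=|\phi|\cos^2y$, and the flow has Beltrami differential $\mu=-\bar\phi\cos^2y$. Gardiner's formula reads $\dot\ell=\frac2\pi\Re\int_{\Sigma_\ell}\mu\,dx\,dy$. By Cauchy's theorem it becomes
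\begin{equation}\label{gardiner}
\dot\ell=-\Re\int_0^\ell\phi(x)\,dx.
\end{equation}

If the component is incompressible then $f$ is univalent, and $\|\phi\|\le3/2$ by the Kraus--Nehari theorem. We normalize so that $\log f(z+\ell)=\log f(z)+\cL$, where the complex length $\cL$ has real part $\lambda>0$. Then $\log f$ embeds $\Sigma_\ell$ in the torus $\mathbb C/\langle\cL,2\pi i\rangle$, of area $2\pi\lambda$. The integral of $|f'/f|^2$ over a horizontal circle is convex in $y$, so
\begin{equation}\label{area}
\int_0^\ell|f'/f|^2\,dx\le2\lambda.
\end{equation}
This contains Bers' inequality $\lambda\le|\cL|\le2\ell$. Also, $\pi\dot\cL$ is the integral of $\mu$ over the torus (see \cite[Section 2]{BBV}). So when all moving components are incompressible,
\begin{equation}\label{speed}
|\dot\ell|\le\tfrac32\ell,\qquad|\dot\lambda|\le3\lambda.
\end{equation}

\subsubsection*{Subsurface projections}

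In the setting of Theorem \ref{short} we work with one moving component $S$ at a time, and write $Y_t$ for the structure on $S$. A {\em curve} in a subsurface is an essential, non-peripheral simple closed curve, and $\xi$ is the number of curves in a pants decomposition of $S$. A {\em domain} is a connected essential subsurface other than a pair of pants; $S$ itself is allowed. The boundary of an annulus means its core, and the annulus is nested in $V$ if its core is a curve in $V$. A curve {\em cuts} a domain if it cannot be isotoped off it, and {\em misses} it otherwise. Domains that are neither disjoint nor nested {\em overlap}.

A hyperbolic surface is projected to the curve complex $\cC(W)$ by way of a short marking, and $d_W$ is the distance between projections. The complexes are hyperbolic \cite{MM1}. We use the following facts from \cite{MM2,Beh}.
\begin{itemize}
\item[(C1)] Disjoint curves cutting $W$ are boundedly close in $\cC(W)$. If $\alpha$ cuts $W$ and has length at most $L$ on $Y$, then $d_W(\alpha,Y)\le C(L)$.
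\item[(C2)] If $W\subsetneq V$ and $d_W(\mu,\mu')>C$, then every geodesic from $\mu$ to $\mu'$ in $\cC(V)$ has a vertex missing $W$.
\item[(C3)] If $U$ and $W$ overlap, then $\min\{d_U(\partial W,\mu),d_W(\partial U,\mu)\}\le C$.
\item[(C4)] At most $C(K)$ curves $\beta$ in $V$ satisfy $d_U(\beta,Y)\le K$ for all $U\subseteq V$ cut by $\beta$. If $V=S$ and such a $\beta$ crosses no curve shorter than $1/K$, then its length on $Y$ is at most $C(K)$.
\end{itemize}
Here $\mu,\mu'$ are any markings or curves whose projections are defined. Fact (C4) follows from the distance formula.

\subsubsection*{Kleinian surface groups}

The cover of $M_t$ associated to $S$ is quasifuchsian, with conformal boundary $Y_t$ and the skinning surface $X_t$. Let $X$ be the component of $Y_\geod$ on $S$. It is within Teichm\"uller distance $\Delta$ of every $X_t$. From now on {\em bounded} means bounded in terms of $S$, $\Delta$ and the stated parameters. For a curve $\beta$ put
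$$q_t(\beta)=\max\Big\{\frac1{\ell_X(\beta)},\ \frac1{\ell_t(\beta)},\ \sup_{\beta\subset\partial W}d_W(Y_t,X)\Big\},$$
where the supremum includes the annulus about $\beta$.
\begin{itemize}
\item[(K1)] For each $\epsilon$ there is a $K$ such that $q_t(\beta)\ge K$ implies $\lambda_t(\beta)\le\epsilon$. For each $K$ there is an $\epsilon$ such that $q_t(\beta)\le K$ implies $\lambda_t(\beta)\ge\epsilon$.
\item[(K2)] Let $W$ be non-annular. A curve of bounded length in $M_t$ that cuts $W$ projects boundedly close to a geodesic from $Y_t$ to $X$ in $\cC(W)$. If $d_W(Y_t,X)$ is large, some curve in $W$ of bounded length in $M_t$ is boundedly close to $X$ in $\cC(W)$.
\item[(K3)] There is an $\epsilon_0=\epsilon_0(S)$ as follows. In any quasifuchsian manifold $Q(X',Y')$, suppose that $1/K\le\ell_{Y'}(\beta)\le\epsilon_0$, that $\ell_{X'}(\beta)\ge1/K$, and that $d_W(X',Y')\le K$ for all non-annular $W$ with $\beta\subset\partial W$. Then $w=2\pi i/\cL(\beta)$ satisfies $\Im w\le C(K)$ and $\big||\Re w|-d_\beta(X',Y')\big|\le C(K)$.
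\end{itemize}
Facts (K1) and (K3) are the Length Bound Theorem of \cite{BCM}, combined with the estimates of meridian coefficients in \cite[Section 9]{Min2}. Fact (K2) is \cite[Theorem 1.2]{BBCM}. Replacing $X_t$ by $X$ in (K1) and (K2) only changes the constants.

\section{The Schwarzian derivative on an annulus}\label{annulus}

For a univalent map $g\colon\Sigma_p\to\widehat{\mathbb C}$ put $\psi_g=\cS g+\frac12$. In this section $o(p)$ denotes a function of $p$ alone, as $p\to\infty$.

\begin{theorem}\label{core}
There is a universal $c>0$ such that every univalent $g\colon\Sigma_p\to\widehat{\mathbb C}$ satisfies
$$\Re\int_0^p\psi_g\,dx\ge6\qquad\mbox{and}\qquad\Re\int_0^p\psi_g\,dx\ge c\int_0^p|\psi_g|^4\,dx-o(p).$$
\end{theorem}

\subsection{A trace inequality}

\begin{lemma}\label{matrix}
Let $H$ be a positive definite matrix and $T=\tanh(\pi H/2)$. Let $Z$ be Hermitian with $T\le Z\le T^{-1}$. Then for $P=H$ and for $P=H^3+H$,
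$$\Tr P(Z+Z^{-1})\le\Tr P(T+T^{-1}).$$
\end{lemma}

\pf First take $P=T(1-bT^2)^{-1}$ with $0\le b<1$. Put $B=T^{1/2}ZT^{1/2}$, so that $T^2\le B\le1$, and put $E=(T^{-2}-b)^{-1}$. Since $(1-bT^2)^{-1}=1+bE$, the right side minus the left side is
$$\Tr(1+bE)(1-B)+\Tr E(1-B^{-1})=\Tr(1-B)-\Tr E\,(B^{-1}-b)(1-B).$$
The matrix $(B^{-1}-b)(1-B)$ is positive semidefinite, and $T^2\le B$ gives $E\le(B^{-1}-b)^{-1}$. So the difference is non-negative.

The two weights in the lemma are positive combinations of these. Indeed, let $\kappa=\artanh T=\pi H/2$, and treat it as a scalar. With $s=\tanh u$,
$$\frac{T\,ds}{1-s^2T^2}=\frac12\Big(\int_{-\kappa}^{\kappa}\sech^2(u+v)\,dv\Big)du.$$
Since $\int_{\mathbb R}\sech^2u\,du=2$ and $\int_{\mathbb R}u^2\sech^2u\,du=\pi^2/6$, we get
$$\int_0^1\frac{T\,ds}{1-s^2T^2}=\frac\pi2H,\qquad3\int_0^1\frac{T\artanh^2s}{1-s^2T^2}\,ds=\kappa^3+\frac{\pi^2}4\kappa=\frac{\pi^3}8(H^3+H).$$
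\eproof

\subsection{Maps that preserve a circle}

\begin{prop}\label{round}
Let $h$ be univalent on $\Sigma_p$ and send the core $\mathbb R/p\mathbb Z$ onto a round circle. Then $\psi_h$ is real on the core, and
$$\int_0^p\psi_h\,dx\ge6,\qquad6\int_0^p\psi_h\,dx\ge\int_0^p\psi_h^2\,dx-o(p).$$
\end{prop}

\pf We may assume that $h$ sends the core to the unit circle and the upper half of $\Sigma_p$ into the unit disk. Reality is clear by reflection. We work with functions of mean zero on the core, in the orthonormal basis $p^{-1/2}e^{ikx}$, where $0\ne k\in\frac{2\pi}p\mathbb Z$. Put $D=-i\,d/dx$ and $T=\tanh(\pi|D|/2)$.

Define $\Lambda$ by letting $\langle\Lambda u,u\rangle$ be the Dirichlet integral of the harmonic extension of $u\circ h^{-1}$ to the disk. Thus
$$\langle\Lambda u,u\rangle=-\frac1\pi\iint\log|h(x)-h(x')|\,u'(x)\overline{u'(x')}\,dx\,dx'.$$
For the map $e(z)=e^{2\pi iz/p}$ the operator is $|D|$. Subtracting and integrating by parts gives $\Lambda=|D|-\cK/\pi$, where $\cK$ has the smooth kernel
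$$\cK(x,x')=\frac{h'(x)h'(x')}{(h(x)-h(x'))^2}-\frac{e'(x)e'(x')}{(e(x)-e(x'))^2}.$$
Let $Z=|D|^{-1/2}\Lambda|D|^{-1/2}$. It has two properties.

First, the upper half of $\Sigma_p$ embeds in the disk. So $\langle\Lambda u,u\rangle$ is at least the least energy of an extension of $u$ to that half, which is $\langle|D|Tu,u\rangle$. Hence $Z\ge T$.

Second, $\Lambda u$ is the derivative of the harmonic conjugate of $u$, and conjugation has square $-1$. So $(D^{-1}\Lambda)^2=1$, that is, $Z^{-1}=JZJ$ with $J=\operatorname{sign}D$. Therefore $Z\le T^{-1}$, and $Z$ and $Z^{-1}$ have the same diagonal entries.

Apply Lemma \ref{matrix} to the compressions of $Z$ to finitely many modes. Since $Z-1$ is compact and $Z$ is invertible, the diagonal entries of the inverses of the compressions converge to those of $Z^{-1}$. All these entries lie between $T(k)$ and $T(k)^{-1}$, which tend to $1$ exponentially. Dominated convergence gives
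\begin{equation}\label{trace}
\sum_kP(k)(Z_{kk}-1)\le\sum_kP(k)(\coth\pi|k|-1)
\end{equation}
for $P(k)=|k|$ and for $P(k)=|k|^3+|k|$.

To compute the left side put $m=(x+x')/2$ and $s=x-x'$. Taylor expansion gives
$$\frac{h'(x)h'(x')}{(h(x)-h(x'))^2}=\frac1{s^2}+\frac{\cS h(m)}6+s^2\Big(\frac{(\cS h)''(m)}{240}+\frac{\cS h(m)^2}{60}\Big)+O(s^4).$$
Also $\cS e=2\pi^2/p^2$ and $\partial_x\partial_{x'}=\frac14\partial_m^2-\partial_s^2$. Integrating $\cK$ and $\partial_x\partial_{x'}\cK$ along the diagonal,
$$\sum_k|k|(Z_{kk}-1)=-\frac1{6\pi}\int_0^p\cS h+\frac\pi{3p},\qquad
\sum_k|k|^3(Z_{kk}-1)=\frac1{30\pi}\int_0^p(\cS h)^2-\frac{2\pi^3}{15p^3}.$$

For $P(k)=|k|$, the transformation law of the Eisenstein series $E_2(z)=1-24\sum n/(e^{-2\pi inz}-1)$ evaluates the right side of \eqref{trace} as
$$\frac\pi{3p}-\frac1\pi+\frac p{12\pi}E_2\Big(\frac{ip}{2\pi}\Big).$$
Since $E_2<1$ on the imaginary axis, $\int\cS h\ge6-p/2$. This is the first inequality.

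For $P(k)=|k|^3+|k|$ the right side of \eqref{trace} is a Riemann sum, equal to
$$\frac{2p}\pi\int_0^\infty\frac{k^3+k}{e^{2\pi k}-1}\,dk+o(p)=\frac p\pi\Big(\frac1{120}+\frac1{12}\Big)+o(p).$$
The second inequality follows from the identity
$$\frac{\cS h}6-\frac{(\cS h)^2}{30}=\frac{6\psi_h-\psi_h^2}{30}-\frac1{12}-\frac1{120}.$$
\eproof

\subsection{Proof of Theorem \ref{core}}

The image of the core under $g$ is an analytic Jordan curve $\Gamma$. Let $D_\pm$ be its sides, containing the images of the upper and lower halves of $\Sigma_p$. Let $k_\pm$ map $D_\pm$ conformally onto round disks. By reflection, $k_\pm\circ g$ extends from a half of $\Sigma_p$ to a univalent map $h_\pm$ of all of $\Sigma_p$. Proposition \ref{round} applies to these maps. Put $\psi_\pm=\psi_{h_\pm}$, which does not depend on the choice of $k_\pm$.

\begin{lemma}\label{sides}
On the core, $2\Re\psi_g-\psi_+-\psi_-\ge0$. If $p\ge\pi$, it is at least $c|\psi_g-\psi_+|^4$ for a universal $c>0$.
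\end{lemma}

\pf We work at $z=0$. Put $\sigma=\cS g(0)$ and $\sigma_\pm=\cS h_\pm(0)$. Take $k_\pm$ to map onto the upper and lower half-planes, and normalize by M\"obius transformations so that
$$g(z)=-\frac1z+\frac\sigma6z+O(z^2),\qquad h_\pm(z)=-\frac1z+\frac{\sigma_\pm}6z+O(z^2).$$
The functions $F_\pm(w)=w-k_\pm(w)$ are holomorphic on the closures of $D_\pm$ in the sphere and vanish at $\infty$. On $\Gamma$ both have imaginary part $\Im w$. Orient $\Gamma$ with $D_+$ on the left. By Green's formula,
$$\int_{D_+}|F_+'|^2+\int_{D_-}|F_-'|^2=\int_\Gamma\Im w\,d(k_+-k_-).$$
Now $k_\pm^{-1}(\zeta)-\zeta=-(\sigma-\sigma_\pm)/(6\zeta)+O(\zeta^{-2})$. Closing the contour in the appropriate half-plane, we find the principal values
$$\int_\Gamma\Im w\,dk_\pm=\Im\int_{\mathbb R}(k_\pm^{-1}(\zeta)-\zeta)\,d\zeta=\pm\frac\pi6\Re(\sigma-\sigma_\pm).$$
So the sum of the two Dirichlet integrals is $\frac\pi6(2\Re\sigma-\sigma_+-\sigma_-)$, which is therefore non-negative.

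If $p\ge\pi$, then $g$ and $h_+$ are univalent on $|z|<\pi/2$. By the area theorem $g-h_+$ has universally bounded derivatives on $|z|\le1$. Its derivative at $0$ is $(\sigma-\sigma_+)/6$, so it has modulus at least $|\sigma-\sigma_+|/12$ on a disk of radius $c|\sigma-\sigma_+|$. On the upper half of this disk $g-h_+=F_+\circ g$. Hence $\int_{D_+}|F'_+|^2\ge c|\sigma-\sigma_+|^4$.
\eproof

Integrating Lemma \ref{sides} and applying Proposition \ref{round} gives the first inequality of Theorem \ref{core}. For $p\ge\pi$ it also gives
$$2\Re\int\psi_g\ge\frac16\int\psi_+^2+c\int|\psi_g-\psi_+|^4-o(p).$$
By the Kraus--Nehari theorem $\psi_+$ is universally bounded on the core, so $\psi_+^2\ge c\psi_+^4$. The second inequality follows.
\eproof

\section{Lengths along the flow}

\pfof{Theorem \ref{monotone}} The map $G=(\log f)/\cL$ is univalent on $\Sigma$ and satisfies $G(z+\ell)=G(z)+1$. So $g_n=\exp(2\pi iG/n)$ is univalent on $\Sigma_{n\ell}$, and $\cS g_n=\cS G+2\pi^2(G')^2/n^2$. Apply Theorem \ref{core} to $g_n$, divide by $n$, and let $n\to\infty$. We obtain
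$$\Re\int_0^\ell\psi\ge c\int_0^\ell|\psi|^4,\qquad\mbox{where}\quad\psi=\cS G+\tfrac12=\phi+\tfrac12(f'/f)^2.$$
By \eqref{gardiner} and \eqref{area}, $\dot\ell\le\lambda-c\int|\psi|^4$. This gives the first inequality.

On the real axis both $|\phi|$ and $|\psi|$ are at most $3/2$, so $|f'/f|^2\le6$ and $|\phi|^4\le8|\psi|^4+C|f'/f|^2$. Using \eqref{area} again gives the second inequality.
\eproof

To use the negative term we need to know that $\phi$ is not small.

\begin{lemma}\label{riccati}
If $\|\phi\|\le1/4$ along $\gamma$, then $\lambda(\gamma)\ge\ell(\gamma)/2$.
\end{lemma}

\pf The holonomy of $\gamma$ is the monodromy of $u''=(\frac14-\frac\phi2)u$. The equation for $r=u'/u$ is $r'=\frac14-\frac\phi2-r^2$, and it points into the disk $|r-\frac12|\le\frac14$ along its boundary. So there is a periodic solution in this disk, and $\lambda=2\Re\int_0^\ell r\ge\ell/2$.
\eproof

\begin{cor}\label{pinch}
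For each $\epsilon>0$ there are $\delta,c>0$ such that if $\ell_t(\gamma)\ge\epsilon$ and $\lambda_t(\gamma)\le\delta$, then $\dot\ell_t(\gamma)\le-c$.
\end{cor}

\pf If $\delta<\epsilon/2$ then $\|\phi\|>1/4$ somewhere on $\gamma$. By the Cauchy estimates $\phi$ is uniformly Lipschitz along $\gamma$, so $\int_\gamma\|\phi\|^4$ is bounded below in terms of $\epsilon$. Now apply Theorem \ref{monotone} and decrease $\delta$.
\eproof

\begin{lemma}\label{gain}
In the setting of Theorem \ref{short}, let $A$ be a non-annular domain. Suppose that $\partial A$ and the curves $\alpha_1,\dots,\alpha_r$ of a pants decomposition of $A$ have length at most $L$ on $Y_t$. If $d_A(Y_t,X)\ge C(L)$, then every curve $\gamma$ in $A$ satisfies
$$\int_\gamma\|\phi\|^4\ge c(L)\min_j i(\gamma,\alpha_j).$$
\end{lemma}

\pf Suppose that $\int_\gamma\|\phi\|^4<\epsilon\min_ji(\gamma,\alpha_j)$. Then for each $j$, some arc of $\gamma$ crosses the standard collar of $\alpha_j$ and has $\int\|\phi\|^4<\epsilon$. These arcs have length bounded below. Every point of $A$ outside the collars of $\partial A$ is within bounded distance of one of them.

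Since $\|\phi\|\le3/2$, normal families and the identity theorem show that $\|\phi\|\le1/4$ at all these points, once $\epsilon$ is small in terms of $L$. Simple closed geodesics in $A$ avoid the collars of $\partial A$. By Lemma \ref{riccati} they all satisfy $\ell\le2\lambda$. When $d_A(Y_t,X)$ is large, this contradicts (K2) and (C1).
\eproof

\pfof{Theorem \ref{disk}} Let $\gamma$ realize $\ell=\sigma(t)$. It lifts to a shortest closed geodesic in the domain of discontinuity, and $f$ has period $\ell$.

Suppose that two points of $\Sigma$, each at distance less than $\ell/4$ from the real axis, have the same image. After translating one by a multiple of $\ell$ they are less than $\ell$ apart, so they coincide. Thus $f$ is univalent on $\{|y|<\eta\}/\ell\mathbb Z$, where $\tan\eta=\sinh(\ell/4)$. Put $\kappa=\pi/(2\eta)>1$ and apply Theorem \ref{core} to $f(z/\kappa)$ on $\Sigma_{\kappa\ell}$. This gives
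$$\Re\int_0^\ell\phi\ge\kappa\Big(6-\frac\ell2(\kappa-\kappa^{-1})\Big).$$
The partial fraction expansion of the tangent gives
$$\frac\ell4\le\tan\eta\le\frac{\pi^2\eta}{\pi^2-4\eta^2}=\frac\pi{2(\kappa-\kappa^{-1})}.$$
So $\dot\ell\le-(6-\pi)$ by \eqref{gardiner}. Locally $\sigma$ is the minimum of finitely many length functions, so it decreases at least at this rate, and the bound on $T$ follows.

If $\sigma$ stayed above $\epsilon>0$, the uniformizing maps would be univalent on all hyperbolic disks of radius $\epsilon/2$. Then $\|\phi\|_\infty$, and with it the Teichm\"uller speed, would stay bounded, and the flow would extend past $T$. Hence $\sigma\to0$.
\eproof

Once $\sigma$ is small, the geodesic realizing it is a power of a simple curve. As $\pi_1N$ is torsion-free, Dehn's lemma shows that this curve bounds a compressing disk.

\section{Progress in the curve complex}\label{progress}

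We return to the setting of Theorem \ref{short}. The statement that we prove by induction is the following.

\begin{theorem}\label{induction}
For all $k\ge0$ and $L>0$ there are a constant $K$ and a positive function $\delta(\epsilon)$ as follows. Let $\tau$ be a multicurve with at least $\xi-k$ components, each of length at most $L$ on $Y_u$ for all $u\in[s,t]$. Then for every non-annular domain $W$, every curve $\beta$ and every $\epsilon>0$:
\begin{enumerate}
\item[(a)] $d_W(Y_s,Y_t)+d_W(Y_t,X)\le d_W(Y_s,X)+K$;
\item[(b)] if $\lambda_s(\beta)\ge\epsilon$ then $\lambda_t(\beta)\ge\delta(\epsilon)$;
\item[(c)] if $\lambda_s(\beta)\le\delta(\epsilon)$ and $\lambda_t(\beta)\ge\epsilon$, then $\ell_u(\beta)\le\epsilon$ for some $u\in[s,t]$.
\end{enumerate}
\end{theorem}

Each conclusion passes to a concatenation of boundedly many intervals, with new constants. Call $[s,t]$ {\em inert} for $W$ if $d_W(Y_s,Y_t)$ is bounded, and {\em inert} for $\beta$ if $|q_s(\beta)-q_t(\beta)|$ is bounded. On an inert interval the conclusions hold, by the triangle inequality and (K1).

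In this section we assume Theorem \ref{induction} for $k-1$. Let $\tau$ satisfy its hypothesis for $k$ on an interval $[s,b]$. Let $A$ be a component of $S-\tau$ other than a pair of pants. By Bers' theorem there is an $L_1\ge L$ such that $A$ always has a pants decomposition whose curves have length at most $L_1/2$.

A {\em step} is a subinterval throughout which some one curve in $A$ has length at most $L_1$. Steps have three properties:
\begin{itemize}
\item every interval of length at most $1/3$ is a step, by \eqref{speed};
\item the projection to $\cC(A)$ moves a bounded distance during a step, by (C1);
\item conclusions (a)--(c) hold on a step, by induction.
\end{itemize}
We say that $t$ is {\em within $n$ steps} if $[s,t]$ is a union of at most $n$ steps.

\subsection{Limits of counterexamples}

We will argue by contradiction, using sequences of such configurations and a non-principal ultrafilter. Flow lines, times, curves and domains are then sequences, identified when they agree almost surely. A quantity is {\em finite} if it is almost surely less than some real number, {\em infinite} otherwise, and {\em infinitesimal} if its limit is zero.

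Let $I$ be the set of times that are within finitely many steps. In this subsection we assume that $b\notin I$. So if $t\in I$, then $t+u\in I$ for all finite $u\ge0$.

A curve in $A$ is {\em thin} at $t$ if its length in $M_t$ is infinitesimal. A time $t\in I$ is {\em clear} if no curve thin at $t$ has finite length on $Y_t$. We have two basic facts.
\begin{itemize}
\item[(I1)] Let $t\le t'$ be in $I$. A curve thin at $t'$ is thin at $t$. If $W$ is non-annular and $d_W(Y_{t'},X)$ is infinite, then so is $d_W(Y_t,X)$.
\item[(I2)] If $\beta$ is thin at $t\in I$ and $\ell_t(\beta)$ is finite, there is a later $t'\in I$ at which $\ell_{t'}(\beta)\le L_1$ and $\beta$ is not thin.
\end{itemize}
The first follows from (a) and (b) on steps. For the second, Corollary \ref{pinch} and \eqref{speed} show that $\ell(\beta)$ falls below $L_1$ in finite time. It stays there until the first time $t'$ at which either $\lambda(\beta)$ reaches a definite constant or $t'=b$. This period is a single step, so $t'\in I$, and hence $t'\ne b$.

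A domain $W\subsetneq A$ with $d_A(\partial W,Y_s)$ finite is an {\em obstacle} at $t\in I$ if $d_W(Y_t,X)$ is infinite, or if $W$ is an annulus whose core has infinitesimal length on $Y_t$. Its boundary then has infinitesimal length in $M_t$, by (K1). Every obstacle is nested in a maximal one.

\begin{lemma}\label{outside}
Let $V$ be non-annular and $t\in I$. Only finitely many curves $\beta$ in $V$ lie in the boundary of a domain $U\not\subseteq V$ with $d_U(Y_t,X)$ infinite. Each is boundedly close to $Y_t$ or to $X$ in $\cC(V)$.
\end{lemma}

\pf Since $\partial V$ cuts $U$, the distance $d_U(\partial V,\mu)$ is infinite for $\mu=Y_t$ or for $\mu=X$. Any $U'\subseteq V$ cut by $\beta$ overlaps $U$, and $d_U(\partial U',\mu)$ is infinite by (C1). So $d_{U'}(\beta,\mu)$ is bounded, by (C3). Now apply (C4).
\eproof

\begin{lemma}\label{finite}
Let $t_0\le t_1\le\cdots$ be in $I$, and let $W_j$ be a maximal obstacle at $t_j$. If the $W_j$ are distinct, then the distances $d_A(\partial W_j,Y_s)$ have no common finite bound.
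\end{lemma}

\pf Suppose that they do. Let $V\subseteq A$ have least complexity among the domains properly containing infinitely many $W_j$, and pass to that subsequence. If $V\ne A$ then $d_V(Y_{t_0},X)$ is finite, as $W_0$ is maximal.

We claim that all but finitely many $W_j$ miss a vertex of a fixed geodesic from $Y_{t_0}$ to $X$ in $\cC(V)$. For non-annular $W_j$ this follows from (I1) and (C2). The core of an annular $W_j$ is thin at $t_0$. Only finitely many curves have infinitesimal length on $Y_{t_0}$ or $X$. So by (K1) and Lemma \ref{outside}, with finitely many exceptions the core lies in the boundary of some $U\subsetneq V$ with $d_U(Y_{t_0},X)$ infinite. A vertex missing $U$ also misses $W_j$, and the claim follows.

Only finitely many vertices occur: for $V\ne A$ the geodesic is finite, and for $V=A$ we have the assumed bound. So infinitely many $W_j$ lie in one component of the complement of one vertex. This contradicts the choice of $V$.
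\eproof

\begin{lemma}\label{exposed}
If there is an obstacle at $t$, then some curve in $A$ with finite length on $Y_t$ lies in the boundary of a maximal obstacle.
\end{lemma}

\pf Suppose not. Then $d_W(Y_t,X)$ is infinite for each maximal obstacle $W$. Order the maximal obstacles as usual: $W'\prec W$ if they overlap and $d_W(\partial W',Y_t)$ is finite. In that case (C3) shows that $d_{W'}(\partial W,X)$ is finite, so $d_{W'}(\partial W,Y_t)$ is infinite.

The relation is transitive. For if $W''\prec W'\prec W$, then $d_{W'}(\partial W'',\partial W)$ is infinite. So $W''$ overlaps $W$, and $d_W(\partial W',\partial W'')$ is bounded by (C3). Moreover, by (C2) every $W'\prec W$ misses a vertex of a geodesic from $Y_t$ to $\partial W$ in $\cC(A)$. By Lemma \ref{finite} there are finitely many such $W'$. We may therefore choose $W$ minimal for $\prec$.

Let $\beta\subset\partial W$ be a curve in $A$. Its length on $Y_t$ is infinite. We claim that $\beta$ cuts an obstacle $U$ that overlaps $W$ and has $d_W(\partial U,Y_t)$ finite. If $\beta$ crosses a curve of infinitesimal length, take the annulus about that curve.

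Otherwise, by (C4), $\beta$ cuts a domain $U$ with $d_U(\beta,Y_t)$ infinite. By (C1), $\tau$ misses $U$, so $U\subsetneq A$. By (C2), $\partial U$ is at finite distance from $Y_t$ in $\cC(A)$. If $W\subset U$, then by (C2) $\beta$ lies near a geodesic from $Y_t$ to $X$ in $\cC(U)$, making $U$ an obstacle larger than $W$. So $U$ overlaps $W$. By (C3), $d_W(\partial U,Y_t)$ is finite. Hence $d_W(\partial U,X)$ is infinite, $d_U(\beta,X)$ is finite, and $U$ is an obstacle. This proves the claim.

A maximal obstacle $W'\supseteq U$ is cut by $\beta$, so it differs from $W$ and overlaps it. By (C1), $W'\prec W$, a contradiction.
\eproof

\begin{prop}\label{dichotomy}
One of the following holds.
\begin{enumerate}
\item[(i)] For each finite $R$ there are a time $t\in I$ and a curve $\beta$, thin at $s$, with $\ell_t(\beta)\le L_1$ and $d_A(\beta,Y_s)\ge R$.
\item[(ii)] Some time in $I$ is clear.
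\end{enumerate}
\end{prop}

\pf If $t\in I$ is not clear, there is an obstacle at $t$. Indeed, let $\beta$ be thin with finite length on $Y_t$. The terms of $q_t(\beta)$ that come from $\ell_X(\beta)$ and from domains cut by $\tau$ vary by a bounded amount on $[s,b]$. They are finite, since by (I2) $\beta$ later ceases to be thin. So one of the other terms is infinite, and it gives an obstacle.

Suppose that no time is clear. By Lemma \ref{exposed} and (I2) we find $t_0<t_1<\cdots$ in $I$, maximal obstacles $W_j$ at $t_j$, and curves $\beta_j\subset\partial W_j$ that at time $t_{j+1}$ have length at most $L_1$ and are not thin. By (I1) the $W_j$ are distinct and the $\beta_j$ are thin at $s$. Lemma \ref{finite} now gives (i).
\eproof

At a clear time $t$, no curve in $A$ has infinitesimal length on $Y_t$. By Mumford's compactness theorem we can identify $A$ with a fixed surface so that the hyperbolic structures on it converge; boundary components may become cusps. The curves of finite length are then the constant sequences. By Bers' inequality the holonomies of $\pi_1A$ in $M_t$ converge, up to conjugacy, to a discrete faithful representation $\varrho$.

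\begin{lemma}\label{clear}
Let $t$ be clear and $d_A(Y_t,X)$ infinite. Then $\varrho$ is a Kleinian surface group with an ending lamination $\nu$ that fills $A$, and the projections of $X$ converge to $\nu$ in $\partial\cC(A)$. There are curves of finite length on $Y_t$ that are boundedly close to a geodesic from $Y_t$ to $X$ in $\cC(A)$ and arbitrarily far from $Y_t$.
\end{lemma}

\pf The boundary of $A$ is parabolic by (K1), and there are no accidental parabolics as $t$ is clear.

Suppose that $\varrho$ is quasifuchsian. The simple closed geodesics of $A$ stay in a compact part of it, so their lifts map to uniform quasi-geodesics in $\mathbb H^3$. By the local-to-global property of quasi-geodesics, the same holds for the approximating groups. Then $\lambda_t\ge c\,\ell_t$ on all curves in $A$, for some real $c>0$, contradicting (K2).

So $\varrho$ has a degenerate end. Its ending lamination $\nu$ fills $A$ and is a limit of curves $\beta_j$ of bounded $\varrho$-length \cite{Bon}. By Klarreich's theorem \cite{Kla}, $\beta_j\to\nu$ in $\partial\cC(A)$. By (K2) each $\beta_j$ is boundedly close to a geodesic from $Y_t$ to $X$. Both assertions follow.
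\eproof

\subsection{Uniform progress}

For a curve $\gamma$ in $A$ put
$$\Psi_t(\gamma)=\min\{i(\gamma,\alpha):\alpha\mbox{ is a curve in }A\mbox{ with }\ell_t(\alpha)\le L_1\}.$$
Write $(\gamma\cdot X)_t$ for the Gromov product in $\cC(A)$ based at the projection of $Y_t$.

\begin{prop}\label{halving}
There is a bounded $n_0$ such that if $(\gamma\cdot X)_s\ge n_0$, then some $t$ within $n_0$ steps has $t=b$ or $\Psi_t(\gamma)\le\frac12\Psi_s(\gamma)$.
\end{prop}

\pf Otherwise we have a limit in which $(\gamma\cdot X)_s$ is infinite, $b\notin I$, and $\Psi_t(\gamma)>\frac12\Psi_s(\gamma)$ for all $t\in I$. Let $\alpha$ realize $\Psi_s(\gamma)$. We consider the two cases of Proposition \ref{dichotomy}.

In case (i), take $R$ large. In $\cC(A)$ the curve $\beta$ is far from $Y_s$ and infinitely far from $X$. By (K1) and Lemma \ref{outside}, it lies in the boundary of some $U\subsetneq A$ with $d_U(Y_s,X)$ infinite. A geodesic from $\gamma$ to $X$ stays infinitely far from $\beta$, so $d_U(\gamma,X)$ is bounded by (C2). Hence $d_U(\alpha,\gamma)$ is infinite.

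There are at least $i(\gamma,\beta)/2$ disjoint arcs of $\gamma$ crossing $U$, and each meets $\alpha$ an infinite number of times. So $\Psi_t(\gamma)\le i(\gamma,\beta)\le\frac12i(\gamma,\alpha)$, a contradiction.

In case (ii), let $t$ be clear and apply Lemma \ref{clear}. The curves $\gamma$ also converge to $\nu$ in $\partial\cC(A)$. By \cite{Kla}, $\gamma/\ell_t(\gamma)$ converges to a measured lamination $\hat\nu$ of unit length supported on $\nu$.

Choose constant curves $c_j$ with $c_j/\ell_t(c_j)\to\hat\nu$. Here we use the limiting hyperbolic structure on $A$. Thurston's length function for $\varrho$ is continuous and vanishes on unrealizable laminations \cite{Bro}. So $\lambda_t(c_j)/\ell_t(c_j)\to0$. Fix a real $T>0$. Theorem \ref{monotone}, Lemma \ref{gain} and \eqref{speed} give
$$c\int_0^T\Psi_{t+u}(c_j)\,du\le\ell_t(c_j)+CTe^{3T}\lambda_t(c_j).$$
So for large $j$ there is a curve $\alpha_j$, of length at most $L_1$ at some time in $[t,t+T]$, with $i(c_j,\alpha_j)\le C\ell_t(c_j)/T$. The constant $C$ does not depend on $T$.

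By \eqref{speed} there are only finitely many possibilities for $\alpha_j$. One of them, $\alpha'$, satisfies $i(\hat\nu,\alpha')\le C/T$. Thus at some $t'\in I$,
$$\Psi_{t'}(\gamma)\le i(\gamma,\alpha')\le\frac{2C}T\,\ell_t(\gamma).$$

On the other hand, $\alpha$ is at finite distance from $Y_t$ in $\cC(A)$. So the limit of $\alpha/\ell_t(\alpha)$ is not supported on $\nu$, by \cite{Kla}, and it has positive intersection with $\hat\nu$. As $\ell_t(\alpha)$ is not infinitesimal, $\Psi_s(\gamma)=i(\gamma,\alpha)\ge c'\ell_t(\gamma)$ for some real $c'>0$. Taking $T$ large gives a contradiction.
\eproof

Call a time $t$ {\em $n$-settled} if $d_W(Y_t,X)\le n$ for all domains $W\subseteq A$ and $\ell_t(\beta)\ge1/n$ for all curves $\beta$ in $A$.

\begin{prop}\label{advance}
There is a bounded $n_1$ such that some $t$ within $n_1$ steps satisfies one of the following: $t=b$, or $t$ is $n_1$-settled, or $d_A(Y_t,X)\le d_A(Y_s,X)-1$.
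\end{prop}

\pf Otherwise we have a limit in which $b\notin I$, no $t\in I$ is $n$-settled for a finite $n$, and $d_A(Y_t,X)>d_A(Y_s,X)-1$ for all $t\in I$.

In case (i) of Proposition \ref{dichotomy}, $\beta$ is boundedly close to a geodesic from $Y_s$ to $X$, by (K2). So $d_A(Y_t,X)\le d_A(Y_s,X)-R+C$, a contradiction for large $R$.

In case (ii), let $t$ be clear. By Lemma \ref{exposed} there are no obstacles at $t$. If $d_A(Y_t,X)$ were finite, then by (C2) any $W\subsetneq A$ with $d_W(Y_t,X)$ infinite would be an obstacle. So $t$ would be $n$-settled for a finite $n$.

Hence $d_A(Y_t,X)$ is infinite. For any finite $R$, Lemma \ref{clear} gives a curve $\gamma$ with $\Psi_t(\gamma)$ finite and $d_A(\gamma,X)\le d_A(Y_s,X)-R$. Apply Proposition \ref{halving} repeatedly, starting at $t$. The integer $\Psi(\gamma)$ can be halved only finitely often before it vanishes, and when it vanishes $(\gamma\cdot X)$ is bounded. So at some $t'\in I$ we have $(\gamma\cdot X)_{t'}\le C$, where $C$ does not depend on $R$. Then
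$$d_A(Y_{t'},X)\le d_A(\gamma,X)+2C\le d_A(Y_s,X)-R+2C,$$
again a contradiction for large $R$.
\eproof

\section{Short curves along the flow}

\pfof{Theorem \ref{induction}} We use induction on $k$. The interval $[s,t]$ is inert for each domain cut by $\tau$ and each curve crossing $\tau$, by (C1) and the collar lemma. It remains to treat the domains and curves in a component $A$ of $S-\tau$, and the curves of $\tau$. For $k=0$ only the latter occur, and the induction hypothesis is not needed.

\medskip\noindent{\em Domains and curves in $A$.} Apply Proposition \ref{advance} repeatedly with $b=t$. We get times $s=s_0\le s_1\le\dots\le s_r$, consecutive ones separated by at most $n_1$ steps. The distance $d_A(Y_{s_i},X)$ drops by at least $1$ at each stage except possibly the last, and $s_r$ either equals $t$ or is $n_1$-settled. Hence for $u\le u'$ in $[s,s_r]$,
$$d_A(Y_u,Y_{u'})\le C\big(d_A(Y_u,X)-d_A(Y_{u'},X)\big)+C.$$
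So the projection of this part of the flow line to $\cC(A)$, followed by a geodesic to $X$, is a uniform unparameterized quasi-geodesic. By the Morse lemma, (a) holds for $W=A$ on $[s,s_r]$.

Let $\beta$ be a curve in $A$ and let $R$ be a large constant. Divide $[s,s_r]$ into three intervals, some possibly absent, so that:
\begin{itemize}
\item on the first, $d_A(Y_u,X)\ge d_A(\beta,X)+R$;
\item the second is a union of boundedly many steps;
\item on the third, $d_A(Y_u,X)\le d_A(\beta,X)-R$.
\end{itemize}
By the Morse lemma, a geodesic in $\cC(A)$ joining the ends of the first or third interval stays far from $\beta$. By (C2) these two intervals are inert for every $W\subset A$ with $\beta\subset\partial W$. Every other domain with $\beta$ in its boundary is cut by $\tau$, and $\ell_u(\beta)$ is bounded below on the two intervals. So they are also inert for $\beta$. The induction hypothesis applies to the steps of the second interval. Thus (a)--(c) hold on $[s,s_r]$ for all domains and curves in $A$.

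Suppose that $s_r<t$. At an $n_1$-settled time $d_A(Y_u,X)\le n_1$. Wait for time $1/3$, or until $t$ if that comes first. Then boundedly many applications of Proposition \ref{advance} lead to $t$ or to another $n_1$-settled time. So there is an $n_1$-settled $s^*\in[s_r,t]$ such that $[s^*,t]$ is a union of boundedly many steps. Both ends of $[s_r,s^*]$ are settled, so this interval is inert for all domains and curves in $A$. Concatenating gives (a)--(c) on $[s,t]$. In particular, (a) now holds for every $W$.

\medskip\noindent{\em Curves of $\tau$.} Let $\beta\subset\tau$, and take $\delta_0$ and $c$ from Corollary \ref{pinch} for $\epsilon$. If $\lambda_s(\beta)$ is small enough, then by \eqref{speed} it stays below $\min\{\delta_0,\epsilon\}$ for time $L/c$. During this time $\ell(\beta)$ must fall to $\epsilon$. This proves (c).

For (b), suppose that $\lambda_s(\beta)\ge\epsilon$. By (K1) and (a) there is a bounded $K'$ such that $\ell_X(\beta)\ge1/K'$ and $d_W(Y_u,X)\le K'$, for all $u\in[s,t]$ and all non-annular $W$ with $\beta\subset\partial W$. Let $\ell_{K'}$ be the constant of Proposition \ref{collar} in the appendix. Take $\delta_1\le\epsilon$ and $c$ from Corollary \ref{pinch} for $\ell_{K'}/2$.

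If $\lambda_t(\beta)<\delta_1$, let $u$ be the last time at which $\lambda_u(\beta)=\delta_1$. Within time $L/c$ after $u$, either we reach $t$ or $\ell(\beta)$ falls below $\ell_{K'}$ and remains there. Until then \eqref{speed} applies, and afterwards Proposition \ref{collar} applies. So $\lambda_t(\beta)\ge\frac12\delta_1e^{-3L/c}$.
\eproof

\pfof{Theorems \ref{short} and \ref{backtrack}} Apply Theorem \ref{induction} with $k=\xi$ and $\tau$ empty. Conclusion (a) is Theorem \ref{backtrack}.

Choose $L'$ with $2L'<\delta(L)$ and $L'<\delta(L/2)$. If $\ell_t(\beta)\le L'$, then $\lambda_t(\beta)\le2L'$ by Bers' inequality, so $\lambda_0(\beta)<L$ by (b). This is the first inclusion.

For the second, suppose that $\lambda_0(\beta)\le L'$. If $\lambda_t(\beta)\ge L/2$ for some $t$, then $\beta\in\cF(M,L)$ by (c). Otherwise $\beta$ has length at most $L/2$ in $M_\geod$, and this is also its length on $Y_\geod$. Since $Y_t\to Y_\geod$ by \cite{BBV}, we again have $\beta\in\cF(M,L)$.
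\eproof

\pfof{Theorem \ref{noembed}} Fix a curve $\beta$ and use the notation of the appendix. Start the flow at the image of a fixed conformal boundary $Y$ under the $n$th power of the Dehn twist about $\beta$. Constants below do not depend on $n$.

By Theorem \ref{backtrack}, the non-annular projections in Proposition \ref{collar} stay bounded for all time. The bound does not change when we choose $Y$ with $\beta$ shorter by lengthening its collar. So we may assume that the proposition applies, with small errors, as long as $m\ge m_0$, where $m_0$ is the initial value. By (K3), $|w_0|=n+O(1)$ and $\Im w_0=O(1)$.

While $|a|\le1/10$ we have $\dot m\ge m/3$ and $|\dot w|\le m$, so $|w-w_0|\le3m$. It follows that $|a|=2m/|w|$ reaches $1/10$ at some time $t$. At that time $|w|$ is comparable to $n$, and $\lambda/|\cL|=\Im w/|w|$ tends to $1/20$ as $n\to\infty$.

The limit set contains an orbit of $z\mapsto e^{\cL}z$. Up to similarity, these orbits accumulate on a fixed logarithmic spiral. The spiral crosses every line through $0$, so its convex hull contains a uniform neighborhood of the axis. For large $n$, the convex core of $M_t$ therefore contains a tube of definite radius about the geodesic $\beta$. This tube has volume at least $c/n$, and each of its points lies on a loop homotopic to $\beta$ of length at most $C/n$.

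In $M_0$, the points lying on such a loop of length at most $\eta\le1$ are covered by a tube of radius $r$, with $|\cL_0|\sinh r\le C\eta$. Its volume is
$$\pi\lambda_0\sinh^2r\le C\eta^2\lambda_0/|\cL_0|^2\le C\eta^2\Im w_0.$$
A $K$-bi-Lipschitz embedding would give $cK^{-3}/n\le CK^2/n^2$. This fails for large $n$.
\eproof

\appendix
\section{Appendix: A collar estimate}

We need to follow a curve $\beta$ that is very short on $Y_t$. The limiting equations below are those of the model flow of \cite{BBV}. There they are derived under the assumption that $\|\phi\|_2\to0$; here the rest of the surface may be moving. Put
$$m=\frac\pi{\ell_t(\beta)},\qquad w=\frac{2\pi i}{\cL},\qquad a=\frac{\cL}{\ell_t(\beta)}=\frac{2im}w.$$
The map $G=(\log f)/\cL$ embeds $\Sigma_\ell$, of modulus $m$, in the torus $E=\mathbb C/\langle1,w\rangle$. So $\Im w\ge m$ and $|a|\le2$.

\begin{prop}\label{collar}
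For every $K$ there is an $\ell_K>0$ as follows. Suppose that $\ell_t(\beta)\le\ell_K$, that $\ell_X(\beta)\ge1/K$, and that $d_W(Y_t,X)\le K$ for all non-annular $W$ with $\beta\subset\partial W$. Then, with constants depending on $K$,
$$\Im w=m+O(1),\qquad\dot m=\frac m2\Re(1-a^2)+O(1),\qquad\dot w=\frac{im}2(1-\bar a^2)+O(1).$$
On an interval $[s,t]$ where the hypotheses hold, $\lambda_t(\beta)\ge\frac12\lambda_s(\beta)$.
\end{prop}

\pf The standard collar of $\beta$ is conformally a flat cylinder of circumference $1$ and height $m+O(1)$. Replace it by a cylinder of height $\Im\zeta$, twisted by $\Re\zeta$. This gives a holomorphic family of surfaces $Y(\zeta)$ through $Y_t$. For $\Im\zeta\ge1$ we have $\pi/\ell_{Y(\zeta)}(\beta)=\Im\zeta+O(1)$, and the projections to domains missed by $\beta$ move a bounded distance (see \cite{Min1}).

Let $w(\zeta)$ be the value of $w$ in $Q(X_t,Y(\zeta))$. It is holomorphic, with positive imaginary part. Fix $\eta$, depending only on $S$, so that (K3) applies on the lines $\Im\zeta=\eta$ and $\Im\zeta=2\eta$. By the Poisson representation,
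$$\Im w(\zeta)=b(\Im\zeta-\eta)+v(\zeta)\qquad\mbox{for }\Im\zeta\ge\eta,$$
where $b\ge0$ is a constant and $0\le v\le C(K)$. A conjugate of $v$ grows at most logarithmically along $\Im\zeta=2\eta$, so on this line $\Re w=b\Re\zeta+O(\log|\zeta|)$. But (K3) says that $|\Re w|-|\Re\zeta|$ is bounded there. Hence $b=1$, which proves the first estimate.

Let $d=\pi/2-|y|$. The function $G''/G'$ is periodic, and it is $O(1/d)$ by the Koebe distortion theorem. It has mean zero, because the embedded periodic curve $G(\mathbb R)$ has turning number zero. Its Fourier series then shows that for $d\ge\ell$,
$$\ell G'=1+O(e^{-2\pi d/\ell}),\qquad\phi=\tfrac12(1-a^2)+O(\ell^{-2}e^{-2\pi d/\ell}).$$
With \eqref{gardiner} this gives the formula for $\dot m$.

Next, $\dot w=-2i\int_E\mu$. The image of $\{d\ge\ell\}$ in $E$ has area $m+O(1)$, and it contributes
$$2i\int_{d\ge\ell}\bar\phi\,(G')^2\cos^2y\,dx\,dy=\frac{im}2(1-\bar a^2)+O(1).$$
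By the first estimate the rest of $E$ has area $O(1)$, and $|\mu|\le3/2$ there. This gives the formula for $\dot w$.

Finally, $\Re a=\frac12|a|^2\Im w/m=\frac12|a|^2+O(1/m)$. Therefore
$$\frac d{dt}\log\frac{|w|^2}m=\frac12(1-|a|^2)\Re a-\frac12\Re(1-a^2)+O(1/m)=-\frac12-\frac{|a|^2}4+O(1/m).$$
So $m/|w|^2$ is increasing if $\ell_K$ is small. We may also assume that $m\le\Im w\le2m$. Since $\lambda=2\pi\Im w/|w|^2$, the last assertion follows.
\eproof

\end{document}
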